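\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}_{\A}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\frugal}{\textsc{Frugal}\xspace}

\begin{document}
\title{The Markovian Price of Information\\ via Last-Exit Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Markovian Price of Information via Last-Exit Tolls}
\institute{}
\maketitle

\begin{abstract}
Each of $n$ items hides its value at the end of a Markov chain, every step of
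which has a price, and only a feasible set of items may be kept. How much
does a greedy algorithm lose by having to pay for its input? Gupta, Jiang,
Scully, and Singla proved that it loses nothing in approximation ratio.

We give a short, self-contained proof of their theorem, for chains with or
without cycles. It uses no Gittins indices and no optimal stopping. Instead,
by repeated subtraction, we rewrite the prices of a chain as \emph{tolls} for
leaving nested sets of states for the last time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Imagine a laboratory with several prototypes, of which only certain
combinations can go into production. A prototype must first complete a series
of costly tests. Each outcome decides which test comes next, and a bad one may
send the prototype back to an earlier stage. If testing were free, we would
test everything and then choose greedily. This raises a question:
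\begin{quote}
When the tests must be paid for, can we schedule them so that the greedy
algorithm keeps its approximation guarantee?
\end{quote}
The main theorem of Gupta et al.~\cite{GJSS} says that we can, for every
\frugal (``greedy-like'') algorithm. Their proof rests on three pieces of index
theory, adapted or imported from Dumitriu et al.~\cite{DTW}:
\begin{enumerate}[(i)]
\item Each state receives a \emph{grade}, the critical parameter of a family
  of optimal stopping problems.
\item Grades cut trajectories into \emph{epochs} and define a \emph{teasing
  game}. No strategy profits from this game, and strategies that finish their
  epochs break even.
\item A separate algorithm computes the grades.
\end{enumerate}
More direct treatments are known for processes of bounded depth~\cite{BW} and
for acyclic chains~\cite{CCHS}. They work backwards from the destinations,
solving at each state a threshold equation in the distribution of capped values
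of its successors. This recursion needs the chain to have no cycles.

We prove the theorem, cycles included, with none of (i)--(iii) and no such
recursion. The proof consists of three short lemmas.
\begin{itemize}[noitemsep,topsep=5pt]
\item In \S\ref{sec:tolls} we write the prices as a positive combination of the
  escape probabilities of nested sets of states, called \emph{zones}
  (Lemma~\ref{lem:peel}). The proof subtracts one vector from another until
  nothing is left, and it is also the algorithm.
\item In \S\ref{sec:upper} one use of the Markov property turns this into an
  exact formula for the utility of every strategy (Lemma~\ref{lem:account}).
\item In \S\ref{sec:strategy} we evaluate the formula for a lazy run of the
  \frugal algorithm (Lemma~\ref{lem:lazy}). This step involves no probability.
\end{itemize}

The idea is that paying the prices is the same, in expectation, as paying a
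toll on the \emph{last exit} from each zone. A selected item pays for all the
zones it visits, so we deduct a zone's toll from the item's value as soon as
it \emph{first enters} that zone. A greedy algorithm therefore turns away from
an item only when the item has just entered a new zone. Since the zones are
nested, the item is then inside every zone it has ever visited, and so it has
paid nothing. In other words, rejected items are inspected for free.

The plan of comparing both the optimum and the algorithm with a free-information
surrogate comes from~\cite{Weber,DTW,KWW,Singla,GJSS}. Our contribution is the
way the surrogate is built and analyzed. Its classical relatives are credited
in \S\ref{sec:related}.

\section{The Model}\label{sec:model}

We recall the setting of~\cite{GJSS}.

\begin{definition}[Markov System]
A Markov system $\MS=(V,P,s,T,\pi,r)$ is a Markov chain on a finite set $V$,
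with transition matrix $P$ and start state $s$, in which the set $T\subseteq V$
of \emph{destinations} is reachable from every state. Each $u\notin T$ has a
price $\pi^u\ge0$, and each $t\in T$ has a value $r^t$.
\end{definition}
A \emph{trajectory} $\omega=(u_0,\dots,u_L)$ is a run of the chain up to and
including its first destination. Its expected length is finite.

\medskip\noindent\textbf{Utility Maximization.}
We are given a finite set $J$ of elements with independent Markov systems
$\MS_i$, a downward-closed family $\F\subseteq2^J$, and a \emph{semiadditive}
objective
\[
  \val(I,\bx)=\sum_{i\in I}x_i+h(I),
\]
where $h:2^J\to\R$ is arbitrary. An element is \emph{ready} once its chain is
at a destination. A strategy, which may be adaptive and randomized, repeatedly
picks an element that is not ready, pays the price of its current state, and
advances it one step. It ends by selecting a set $I\in\F$ of ready elements.
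Its \emph{utility} is the expectation of $\val(I,\cdot)$ at the destination
values, minus the expected total price. Let $\OPT$ be the optimal utility.

\begin{definition}[\frugal Algorithm~\cite{Singla,GJSS}]\label{def:frugal}
A \frugal algorithm $\A$ is given by a function $g$ that is non-decreasing in
its last argument. For $M\subseteq J$ and $\bx\in\R^J$, each $i\notin M$ with
$M\cup\{i\}\in\F$ has the \emph{score} $g(\bx_M,i,x_i)$, where $\bx_M$ is the
restriction of $\bx$ to $M$. If some score is positive, the element of highest
score is the \emph{leader} of $(M,\bx)$, with ties broken by a fixed order.
Starting from $M=\emptyset$, the algorithm adds the leader to $M$ as long as
there is one. It then returns $\A(\bx)=M$.
\end{definition}
The algorithm is an \emph{$\alpha$-approximation} if
$\val(\A(\bx),\bx)\ge\frac1\alpha\max_{I\in\F}\val(I,\bx)$ for all
$\bx\in\R^J$. Appendix~\ref{app:assumptions} discusses guarantees that hold
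only for $\bx\ge0$, as well as infinite state spaces.

\section{Adaptive Utility Maximization via Tolls}\label{sec:main}

We prove the main theorem of~\cite{GJSS}, with an explicit and efficient
strategy.

\begin{theorem}\label{thm:main}
Let $\A$ be an $\alpha$-approximation \frugal algorithm for a semiadditive
objective $\val$ and packing constraints $\F$. Then, for any Markov systems,
the strategy $\ALG$ of Algorithm~\ref{alg:lazy} has utility at least
$\OPT/\alpha$. Its preprocessing solves at most $|V_i|$ linear systems of size
$|V_i|$ for each element $i$, and each of its moves computes one leader.
\end{theorem}

For instance, the score $g=x_i$ gives an optimal strategy for matroids and a
$2$-approximation for matchings. Appendix~\ref{app:min} derives the
minimization version from the same lemmas.

\subsection{Zones and Tolls}\label{sec:tolls}

Fix one Markov system and let $R=\max_{t\in T}r^t$. To \emph{play} the element
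at state $u$ means to advance it if $u\notin T$, and to select it if $u\in T$.
We think of a selected element as earning $R$, and of every play as costing the
non-negative \emph{fee}
\[
  c(u)=\pi^u\quad(u\notin T),\qquad\qquad c(t)=R-r^t\quad(t\in T).
\]
This does not change the utility of any strategy.

For $Z\subseteq V$ and $u\in Z$, the \emph{escape probability} $e_Z(u)$ is the
probability that a trajectory started at $u$ has no later state in $Z$. In
particular, $e_Z(t)=1$ for $t\in Z\cap T$. For $u\notin Z$ we set $e_Z(u)=0$.

\begin{lemma}\label{lem:peel}
For every $c:V\to\R_{\ge0}$ there are non-empty sets
$Z_1\supsetneq\dots\supsetneq Z_m$ contained in $\supp c$ and numbers
$\lambda_1,\dots,\lambda_m>0$ such that $c=\sum_k\lambda_k\,e_{Z_k}$.
\end{lemma}
\begin{proof}
We induct on the size of $Z=\supp c$, taking $m=0$ if $Z$ is empty. Otherwise,
take a path of positive probability from $Z$ to a destination. Its last state
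in $Z$ has $e_Z>0$, so $\lambda=\min\{c(u)/e_Z(u): e_Z(u)>0\}$ is well defined
and positive. The function $c-\lambda e_Z$ is non-negative, and its support is
a proper subset of $Z$. Put $(Z_1,\lambda_1)=(Z,\lambda)$ and apply induction
to $c-\lambda e_Z$. \qed
\end{proof}

There are at most $|V|$ rounds. Each needs only the probabilities of hitting
$Z$ from the various states, which come from one linear system.

Apply the lemma to the fees of each element. We call the sets $Z_k$ that
element's \emph{zones}, and $\lambda_k$ the \emph{toll} of $Z_k$.

\begin{example}
Let states $s$ and $a$ have price $1$, and let destinations $t$ and $b$ have
values $10$ and $0$. A fair coin sends $s$ to $t$ or $a$, and sends $a$ to $b$
or back to $s$. On $(s,a,b)$ the fees are
\[
 (1,1,10)=2\cdot(\tfrac12,0,1)+4\cdot(0,\tfrac14,1)+4\cdot(0,0,1).
\]
So the zones are $\{s,a,b\}\supset\{a,b\}\supset\{b\}$, with tolls $2$, $4$,
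and $4$.
\end{example}

\subsection{The Utility of an Arbitrary Strategy}\label{sec:upper}

Sample the complete trajectory $\omega_i$ of every element in advance, so that
advancing $i$ merely reveals the next state of $\omega_i$.

\begin{definition}[Surrogate Value and Waste]\label{def:surrogate}
The \emph{surrogate value} of $i$ is
\[
  Y_i=R_i-(\text{total toll of the zones that $\omega_i$ visits}).
\]
A play of $i$ is \emph{charged} the toll of a zone if it is made at the last
visit of the complete trajectory $\omega_i$ to that zone. The \emph{waste}
$W\ge0$ of a strategy is the total charge of its plays on elements that it does
not select.
\end{definition}

Charges depend on states that a strategy may never see. They are used only in
the analysis.

\begin{lemma}\label{lem:account}
A strategy with selected set $I$ and waste $W$ has utility
\[
  \E[\val(I,\bY)]-\E[W].
\]
In particular, $\OPT\le\E[\max_{I\in\F}\val(I,\bY)]$.
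\end{lemma}
\begin{proof}
Fix $i$ and $\ell$. Condition on a prefix $u_0,\dots,u_\ell$ of $\omega_i$, on
the other trajectories, and on the strategy's coins. These determine whether
$i$ is played at position $\ell$, because no later state of $\omega_i$ is
revealed before that play. By the Markov property, position $\ell$ is the last
visit to $Z_k$ with conditional probability $e_{Z_k}(u_\ell)$. So the play, if
it is made, has expected charge $\sum_k\lambda_ke_{Z_k}(u_\ell)=c(u_\ell)$,
which is its fee.

Summing over $i$ and $\ell$, we may replace all fees by charges when computing
the utility. A selected element $i$ is played at every position of $\omega_i$.
It is therefore charged exactly once for each zone it visits, and nets $Y_i$.
The remaining terms are $h(I)$ and $-W$. \qed
\end{proof}

\subsection{Designing a Strategy Without Waste}\label{sec:strategy}

Let the \emph{proxy} $y_i$ be $R_i$ minus the total toll of the zones that $i$
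has visited so far, counting its current state. Then $y_i\ge Y_i$, with
equality once $i$ is ready. Our strategy runs $\A$ on the proxies.

\begin{algorithm}[ht]
\caption{The strategy $\ALG$}\label{alg:lazy}
\begin{algorithmic}[1]
\State Compute the zones and tolls of every element, and set $M=\emptyset$.
\While{$(M,\by)$ has a leader $j$}
  \State If $j$ is ready, add it to $M$. Otherwise, advance $j$ one step and
  update $y_j$.
\EndWhile
\State Select $M$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:lazy}
For any trajectories, $\ALG$ selects $\A(\bY)$ and has $W=0$.
\end{lemma}
\begin{proof}
The loop ends because trajectories are finite. The elements of $M$ are ready,
so $\by_M=\bY_M$ throughout. Hence replacing $\by$ by $\bY$ raises no score and
preserves the scores of ready elements. A ready leader of $(M,\by)$ is
therefore the leader of $(M,\bY)$, and if $(M,\by)$ has no leader, neither has
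$(M,\bY)$. So $M$ grows and stops exactly as in the run of $\A$ on $\bY$.

Now let $j$ be played but not selected, and let its last step take it to
state $v$. It was the leader just before this step. It was not the leader just
after, or it would have been advanced again or added to $M$. So $y_j$ changed,
which means that $v$ lies in a zone $Z$ that $j$ had not visited before. A zone
visited earlier cannot be a subset of $Z$, so by nesting it contains $Z$, and
hence $v$. Thus every zone in which $j$ was played is visited again after its
last play, and $j$ is never charged. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:account} and~\ref{lem:lazy} and the guarantee of $\A$, the
utility of $\ALG$ is
\[
  \E[\val(\A(\bY),\bY)]\;\ge\;\frac1\alpha\,
  \E\Big[\max_{I\in\F}\val(I,\bY)\Big]\;\ge\;\frac1\alpha\,\OPT .
\]
The preprocessing bound was noted after Lemma~\ref{lem:peel}. \qed
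\end{proof}

\section{Related Work}\label{sec:related}

Surrogate values go back to Weber's proof~\cite{Weber} of the Gittins index
theorem, which Dumitriu et al.~\cite{DTW} adapted to undiscounted chains with a
target. Kleinberg et al.~\cite{KWW} gave the corresponding amortization for
Weitzman's Pandora's box~\cite{Weitzman} and for a multi-stage version of it.
The condition $W=0$ plays the role of their ``non-exposure'' condition.
Singla~\cite{Singla} introduced \frugal algorithms and their lazy simulation,
and Gupta et al.~\cite{GJSS} extended this to Markov systems.
Algorithm~\ref{alg:lazy} and the first half of Lemma~\ref{lem:lazy} follow
these two papers. Indeed, $Y_i$ turns out to equal the prevailing cost
of~\cite{GJSS} (Appendix~\ref{app:grade}).

The simplest later arguments that we know are those of Bowers and
Waggoner~\cite{BW} for nested boxes, extended to search trees by
Zhang~\cite{Zhang}, and the water-filling amortization of Chawla et
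al.~\cite{CCHS}. These papers address other generalizations as well, but their
constructions are for acyclic processes. Scully and Terenin~\cite{ST} treat
general chains, and again start from a parametrized stopping problem.

Lemma~\ref{lem:peel} also has ancestors. Subtracting a structured cost vector
until a coordinate vanishes is the local-ratio step of Bar-Yehuda and
Even~\cite{BE}. In bandit theory, the adaptive greedy algorithm of
Klimov~\cite{Klimov} and of Bertsimas and Ni\~no-Mora~\cite{BN} decomposes
rewards along nested sets of states in the same manner, to obtain a dual LP
solution. Tsitsiklis~\cite{Tsitsiklis} also removes one state at a time. The
link between escape probabilities and last exits is classical potential
theory~\cite{Chung}. Summed along a trajectory, Lemma~\ref{lem:peel} gives a
finite-state form of the theorem of F\"ollmer and Knispel~\cite{FK} that
potentials are expected suprema; see also Bank and El Karoui~\cite{BEK}. We use
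none of these results. What we have not seen before is the reading of the
decomposition as last-exit tolls, and its use in place of index theory to prove
Theorem~\ref{thm:main}.

\appendix

\section{Comparing Tolls and Grades}\label{app:grade}

The proof of Theorem~\ref{thm:main} uses none of the appendices. This one shows
that our surrogate is the one in~\cite{GJSS}.

Let $U^v(\tau)$ be the optimal utility for a single element that starts at $v$
and incurs a penalty $\tau$ if selected. The \emph{grade} of $v$ is
$\tau^v=\sup\{\tau:U^v(\tau)>0\}$, and the \emph{prevailing cost} of a
trajectory is the least grade on it.

Zones and tolls do not depend on the start state. So
Lemmas~\ref{lem:account} and~\ref{lem:lazy}, with $h(I)=-\tau|I|$ and
$g=x_i-\tau$, give $U^v(\tau)=\E_v[(Y-\tau)^+]$. Hence $\tau^v$ is the largest
surrogate value that has positive probability from $v$. If $\omega$ has
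positive probability and passes through $v$, then
\[
  Y(\omega)\;\le\;Y(\text{a suffix of $\omega$ starting at $v$})
  \;\le\;\tau^v\;\le\;R-\sum_{k:\,v\in Z_k}\lambda_k .
\]
The two ends agree when $v$ lies in the smallest zone that $\omega$ visits, and
for every $v$ if it visits none. So $Y(\omega)$ is the prevailing cost of
$\omega$.

\section{Disutility Minimization}\label{app:min}

Here $\F$ is upward-closed, the values $r^t\ge0$ are costs, and we minimize the
\emph{disutility}, which is the expected objective plus the expected total
price. A \frugal covering algorithm gives a score to every $i\notin M$, using a
function $g$ that is non-increasing in its last argument, and it has a leader
whenever $M\notin\F$.

\begin{theorem}[\cite{GJSS}]
An $\alpha$-approximation \frugal covering algorithm for a semiadditive
objective yields a strategy whose disutility is at most $\alpha$ times the
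optimum.
\end{theorem}
\begin{proof}
Use the fee $c(t)=r^t$ at destinations. Let $Y_i\ge0$ be the total toll of the
zones that $\omega_i$ visits, and let $y_i\le Y_i$ be that of the zones visited
so far. The proof of Lemma~\ref{lem:account} shows that every strategy has
disutility $\E[\val(I,\bY)]+\E[W]\ge\E[\min_{I\in\F}\val(I,\bY)]$. Replacing
$\by$ by $\bY$ again raises no score, so Lemma~\ref{lem:lazy} holds with the
same proof. Thus $\ALG$ has disutility
$\E[\val(\A(\bY),\bY)]\le\alpha\,\E[\min_{I\in\F}\val(I,\bY)]$. \qed
\end{proof}

\section{Assumptions in the Model}\label{app:assumptions}

\subsection{Negative Surrogate Values}

In utility maximization $Y_i$ can be negative, so our proof, like that
of~\cite{GJSS}, applies the guarantee of $\A$ to real vectors. When $h=0$, a
guarantee for non-negative vectors is enough.

To see this, run Algorithm~\ref{alg:lazy} on the positive parts $\by^+$. Add a
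leader with $y_j\le0$ to $M$ at once, ready or not. At the end select only
$I=\{j\in M:y_j>0\}$, which is feasible and consists of ready elements. Every
added element has $y_j^+=Y_j^+$, so $M=\A(\bY^+)$ as in Lemma~\ref{lem:lazy}.
An element outside $I$ that was advanced must have changed its proxy on its
last step, so again $W=0$. The utility is therefore
$\E[\val(\A(\bY^+),\bY^+)]$. Since $\bY^+\ge\bY$, this is at least
$\OPT/\alpha$.

\subsection{Countable State Spaces}

The approximation guarantee also holds for countable $V$, provided that the
values are bounded and that, from every state, the chain reaches $T$ almost
surely and at finite expected price. Take $R=\sup_t r^t$.

Enumerate $V$, and let $c_n$ equal $c$ on the first $n$ states and $0$
elsewhere. The proof of Lemma~\ref{lem:peel} applies to $c_n$. Let $d_n(u)$ be
the total toll of the resulting zones that contain $u$. The zones are the
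non-empty sets $\{d_n>\theta\}$ with $\theta\ge0$, so
\begin{equation}\label{eq:layers}
  c_n(u)=\int_0^\infty e_{\{d_n>\theta\}}(u)\,d\theta
        =\E_u\Big[\big(d_n(u)-\max_{\ell\ge1}d_n(u_\ell)\big)^+\Big],
\end{equation}
where an empty maximum is $0$.

Playing a whole trajectory from $u$ incurs a charge of at least $d_n(u)$, and
expected charges equal expected fees. So $d_n(u)$ is at most the expected total
fee from $u$ under $c$, which is finite and independent of $n$. Hence some
subsequence of $(d_n)$ converges pointwise to a finite function $d$.
Trajectories are finite, so bounded convergence gives~\eqref{eq:layers} for $c$
and $d$.

Now use the nested zones $\{d>\theta\}$, $\theta\ge0$, with Lebesgue measure as
the toll. Lemmas~\ref{lem:account} and~\ref{lem:lazy} hold with the same
proofs, with sums over zones read as integrals.

\end{document}
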